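\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\boldsymbol\xi}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\Os}{\mathcal O_*}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathscr K}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The threshold for multi-bubble solutions]{Multi-bubble solutions of the four-dimensional Brezis--Nirenberg problem up to the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35B44, 35B33, 35J25}
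\keywords{Brezis--Nirenberg problem; blow-up; renormalized volume; local uniqueness.}

\begin{abstract}
As $\e\to0^+$, positive solutions of $-\Delta u=u^3+\e u$ in a bounded domain of $\R^4$ can blow up only at critical points of the least eigenvalue $\Lambda_1$ of the Green--Robin matrix at which $\Lambda_1\ge0$. Solutions are known to exist near stable critical sets with $\Lambda_1>0$. We show that the remaining level $\Lambda_1=0$ is governed by a renormalized volume $V$. Near a stable critical set, solutions exist if $V<0$ and concentrate at the rate $\sqrt{\e|\log\e|}$; they do not exist if $V>0$. Both cases occur. We also weaken the stability assumption, show that it cannot be dropped, prove local uniqueness, and count all positive solutions in a generic domain.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^4$ be a smooth bounded connected open set. This paper concerns the problem
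\begin{equation}\label{pb}
-\Delta u=u^3+\e u\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
which goes back to Brezis and Nirenberg \cite{BN}. The exponent is critical, and solutions may concentrate as $\e\to0$.

Concentration at one point was analysed by Han \cite{H} and Rey \cite{R}. K\"onig and Laurain \cite{KL} described all unbounded sequences of solutions in dimension $N\ge4$, with no assumption on the energy. The relevant interaction matrix had appeared in the work of Bahri, Li and Rey \cite{BLR} on the subcritical problem.

In the opposite direction, multi-bubble solutions were constructed by Musso and Pistoia \cite{MP} for $N\ge5$ and by Musso and Salazar \cite{MS} for $N=3$. For $N=4$, one bubble was treated by Pistoia and Rocci \cite{PR}, and several by Pistoia, Rago and Vaira \cite{PRV}, whose theorem is our starting point. Since then, Mancini, Rago and Vaira \cite{MRV} have proved the conjecture of \cite{PRV} on annuli, sign-changing solutions have been found in \cite{PRV2}, and Cingolani, Yang and Zhao \cite{CYZ} have studied the Morse index and nondegeneracy of the solutions of \cite{PRV}. Local uniqueness and counting results for $N\ge6$ are due to Cao, Luo and Peng \cite{CLP}.

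A gap remains between the necessary condition of \cite{KL} and the sufficient condition of \cite{PRV}. To describe it we need some notation. Put $\omega=|S^3|=2\pi^2$ and write the Dirichlet Green function as
\[
G(x,y)=|x-y|^{-2}-H(x,y),\qquad -\Delta_xG=2\omega\,\delta_y .
\]
This is $4\pi^2$ times the Green function used in \cite{KL,PRV}. The Robin function is $\tau(x)=H(x,x)$. Let $\Omega_k^*$ be the set of $k$-tuples $\bx=(\xi_1,\dots,\xi_k)$ of distinct points of $\Omega$, and let $M(\bx)$ be the matrix with entries
\[
M_{ii}=\tau(\xi_i),\qquad M_{ij}=-G(\xi_i,\xi_j)\quad(i\ne j).
\]
By the Perron--Frobenius theorem its least eigenvalue $\Lambda_1(\bx)$ is simple and has a unit eigenvector $\ee(\bx)=(e_1,\dots,e_k)$ with positive entries. Since $H$ is harmonic on $\Omega\times\Omega$, the function $\Lambda_1$ is real analytic. The bubbles are
\[
U_{\delta,\xi}(x)=\frac{\delta}{\delta^2+|x-\xi|^2},\qquad -\Delta U_{\delta,\xi}=8U_{\delta,\xi}^3 .
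\]

\begin{definition}\label{blow}
Let $u_n$ solve \eqref{pb} with $\e=\e_n\to0$, of any sign. We say that $u_n$ blows up at $\bx_0\in\Omega_k^*$ with rates $\bd_n=(\delta_{1,n},\dots,\delta_{k,n})\to0$ if the ratios $\delta_{i,n}/\delta_{j,n}$ are bounded and, for some $\bx_n\to\bx_0$,
\[
\Big\|u_n-\sqrt8\sum_iU_{\delta_{i,n},\xi_{i,n}}\Big\|_{L^4(\Omega)}\to0 .
\]
\end{definition}

We shall use the following compactness result \cite[Proposition 2.1]{KL}.
\begin{itemize}
\item[(KL)] If $\e_n\to0^+$ and $\|u_n\|_\infty\to\infty$, then a subsequence of $u_n$ blows up at some $\bx_0\in\Omega^*_k$, for some $k\ge1$.
\end{itemize}
In \cite{KL} it is stated as local uniform convergence of the rescaled solutions together with the bound $u_n\le C\sum_iU_{\delta_{i,n},\xi_{i,n}}$. These give the convergence in $L^4$.

By \cite[Theorem 1.1]{KL}, $\bx_0$ is then a critical point of $\Lambda_1$ and $\Lambda_1(\bx_0)\ge0$. If $\Lambda_1(\bx_0)=0$, that theorem gives the bound $\e_n\log|\bd_n|^{-1}=O(|\bd_n|^2)$, but neither the rate nor whether this case occurs. Conversely, \cite{PRV} provides solutions near a critical set of nonzero Brouwer degree on which $\Lambda_1>0$. The level zero is also excluded in \cite{CYZ} and \cite{MRV}. It is natural to ask whether \emph{every critical point with $\Lambda_1\ge0$ is a blow-up configuration}. We shall see that this is true in a generic domain and false in general, and we identify the obstruction at level zero.

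Suppose that $\Lambda_1(\bx)=0$ and let $\cG=\sum_ie_iG(\cdot,\xi_i)$. We define
\begin{equation}\label{V}
V(\bx):=\lim_{\rho\to0}\Big(\int_{\Omega\setminus\bigcup_iB(\xi_i,\rho)}\cG^4\,dx-\frac{\omega}{4\rho^4}\sum_ie_i^4\Big).
\end{equation}
The limit exists, see \eqref{calV}. It is the volume of the metric $\cG^2dx^2$ minus that of its $k$ Euclidean ends. We call it the \emph{renormalized volume}, by analogy with the invariant of Ricci-flat spaces studied in \cite{BH}. To each critical point of $\Lambda_1$ we attach the sign
\[
\sigma(\bx):=\begin{cases}\operatorname{sign}\Lambda_1(\bx)&\text{if }\Lambda_1(\bx)\ne0,\\ -\operatorname{sign}V(\bx)&\text{if }\Lambda_1(\bx)=0.\end{cases}
\]
Thus $\sigma=0$ only when $\Lambda_1=V=0$.

\begin{definition}\label{stable}
A compact set $\cK$ of critical points of $\Lambda_1$ is weakly stable if for every open neighbourhood $\Theta$ of $\cK$ there is $\eta>0$ with the following property. If $f\in C^1(\Theta)$ and $|\theta\nabla f-\nabla\Lambda_1|\le\eta$ in $\Theta$ for some continuous function $\theta>0$, then $f$ has a critical point in $\Theta$.
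\end{definition}

This variant of the usual $C^1$-stability covers the following cases.
\begin{itemize}
\item $\cK$ is an isolated critical set of nonzero Brouwer degree, which is the assumption of \cite{PRV}. This follows from excision and homotopy invariance.
\item $\cK$ is an isolated invariant set of the gradient flow with nontrivial Conley index. Indeed, we may smooth $f$ and $\theta$. By continuation \cite{C}, the flow of $\theta\nabla f$ has a nonempty compact invariant set near $\cK$, and a minimum point of $f$ on that set is critical. Compact nondegenerate critical manifolds are of this type, even when their degree vanishes.
\end{itemize}

Our main result reads as follows.

\begin{theorem}\label{main}
Let $k\ge1$.
\begin{itemize}
\item[(i)] If $u_n$ blows up at $\bx_0\in\Omega_k^*$, then $\nabla\Lambda_1(\bx_0)=0$, $\bd_n/|\bd_n|\to\ee(\bx_0)$ and $\e_n\log|\bd_n|^{-1}\to2\Lambda_1(\bx_0)$. If $\Lambda_1(\bx_0)=0$, then
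\begin{equation}\label{rate}
\frac{\e_n\log|\bd_n|^{-1}}{|\bd_n|^2}\longrightarrow-\frac4{\pi^2}V(\bx_0).
\end{equation}
In particular, if $\sigma(\bx_0)\neq0$, then $\operatorname{sign}\e_n=\sigma(\bx_0)$ for large $n$.
\item[(ii)] Let $\cK$ be a weakly stable critical set on which $\sigma\equiv1$ or $\sigma\equiv-1$. For every small $\e$ of that sign, \eqref{pb} has a solution $u_\e$. Every sequence of such $\e$ tending to zero has a subsequence along which $u_\e$ blows up at a point of $\cK$.
\item[(iii)] Let $\bx_0$ be a nondegenerate critical point with $\sigma(\bx_0)\ne0$. Two sequences of solutions with the same $\e_n$ which blow up at $\bx_0$ coincide for large $n$.
\end{itemize}
\end{theorem}

Hence a weakly stable critical point, at which $\Lambda_1$ and $V$ do not both vanish, is a blow-up configuration for $\e\to0^+$ \emph{if and only if $\Lambda_1>0$, or $\Lambda_1=0$ and $V<0$}. In the second case the rate is no longer exponential:
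\begin{equation}\label{rate2}
|\bd_\e|^2\sim\frac{\pi^2}{8|V(\bx_0)|}\,\e\log\frac1\e .
\end{equation}
The new content of (i) is \eqref{rate}. Part (ii) contains the theorem of \cite{PRV}; the case $\Lambda_1<0$, $\e<0$ was pointed out in \cite{MRV}.

Together with (KL), Theorem \ref{main} yields the number of all solutions.

\begin{theorem}\label{count}
Assume that
\begin{itemize}
\item[(H1)] for every $k$, each critical point of $\Lambda_1$ with $\Lambda_1\ge0$ is nondegenerate and has $\sigma\ne0$;
\item[(H2)] every solution of \eqref{pb} with $\e=0$, if there is any, is nondegenerate.
\end{itemize}
Let $\mathfrak n$ be the number of critical points with $\sigma=1$, counted over all $k$ and up to permutations. Let $\mathfrak n_0$ be the number of solutions for $\e=0$. Then $\mathfrak n$ and $\mathfrak n_0$ are finite, and \eqref{pb} has exactly $\mathfrak n_0+\mathfrak n$ solutions for all small $\e>0$.

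Moreover, for any $\Omega$ and a residual set of smooth embeddings $\Phi:\overline\Omega\to\R^4$, the domain $\Phi(\Omega)$ satisfies {\rm(H1)} and {\rm(H2)} and has no critical point at level zero.
\end{theorem}

Finally, both signs of $V$ occur, and neither hypothesis in Theorem \ref{main}(ii) can be removed.

\begin{theorem}\label{ex}
Each of the following occurs in some smooth bounded domain.
\begin{itemize}
\item[(a)] For $k=2$, there is a nondegenerate critical point with $\Lambda_1=0$ and $V<0$. Solutions blow up there as $\e\to0^+$, at the rate \eqref{rate2}.
\item[(b)] For $k=2$, there is a nondegenerate local minimum with $\Lambda_1=0$ and $V>0$. No solutions blow up there as $\e\to0^+$.
\item[(c)] For $k=1$, there is an isolated critical point of $\Lambda_1=\tau>0$ at which no solutions blow up.
\end{itemize}
\end{theorem}

We do not decide the case $\Lambda_1=V=0$, and we give no general criterion for critical sets that are not weakly stable.

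The proof is a Lyapunov--Schmidt reduction, set up in Section \ref{sec:red}. We expand the reduced energy to fourth order in the rates, with all derivatives, and keep track of a factor $\Lambda_1$ in the remainder. A second order expansion in the rates is also used in \cite{CYZ}. In Section \ref{sec:prob} we solve the reduced problem by a constrained minimization in the common scale. The {\L}ojasiewicz inequality replaces any nondegeneracy assumption there. Theorem \ref{ex} is proved in Section \ref{sec:ex}, and the estimates are collected in Appendix \ref{app}.

\section{The reduction procedure}\label{sec:red}

\subsection{Preliminaries}
Setting $u=\sqrt8\,v$, we look for positive critical points of
\[
J(v)=\int_\Omega\Big(\frac12|\nabla v|^2-2v^4-\frac\e2v^2\Big),\qquad v\in H^1_0(\Omega).
\]
We write $\|\cdot\|$ for the Dirichlet norm and $\|\cdot\|_p$ for the $L^p$ norm.

Fix an open set $\Theta\Subset\Omega_k^*$. Choose $R>0$ such that, for $\bx\in\overline\Theta$, the closed balls of radius $4R$ about the $\xi_i$ are disjoint and lie in $\Omega$. Choose $\kappa>0$ with $e_i>2\kappa$ on $\overline\Theta$. The rates are written as
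\[
\bd=t\,\dd,\qquad t=e^{-s},\qquad \dd\in S_\kappa:=\{\dd\in\R^k:\ |\dd|=1,\ d_i>\kappa\}.
\]
The letter $t$ always stands for $e^{-s}$. We assume $|\e|<\e_0$ and $s>s_0$, where $\e_0$ is small and $s_0$ is large in terms of $\Theta$, $R$ and $\kappa$. No relation between $\e$ and $s$ is imposed. The notation $f=\Os(a)$ means that $f$ and each of its derivatives in $(s,\dd,\bx)$ are $O(a)$, uniformly in all the parameters.

Let $\chi$ be a smooth nonnegative function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $U_i=U_{\delta_i,\xi_i}$, $r_i=|x-\xi_i|$, and
\[
\partial_{i0}=\delta_i\frac{\partial}{\partial\delta_i},\qquad \partial_{il}=\delta_i\frac{\partial}{\partial(\xi_i)_l}\quad(1\le l\le4),
\]
\[
Z_{il}=\partial_{il}U_i,\qquad Y_{il}=\chi(r_i/\delta_i)\,U_i^2Z_{il}\qquad(0\le l\le 4).
\]
We denote by $U,Z_l,Y_l$ the same functions for $\delta_i=1$, $\xi_i=0$. By parity, the matrix $(\int Y_lZ_m)$ is diagonal with positive entries $b_l$. The $Z_l$ span the kernel of $-\Delta-24U^2$ in $D^{1,2}(\R^4)$, see \cite{R,BE}.

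\subsection{The ansatz}
Let $B_i=B(\xi_i,R)$ and $\Omega'=\Omega\setminus\bigcup_iB_i$. Put
\[
\cG=\sum_id_iG(\cdot,\xi_i),\qquad m_i=(M(\bx)\dd)_i .
\]
In $B_i$ we have $\cG=d_ir_i^{-2}+g_i$, where $g_i$ is harmonic and $g_i(\xi_i)=-m_i$. Our approximate solution is
\[
W=t\,\cG+\sum_i\chi(r_i/R)\,\zeta_i,\qquad \zeta_i:=U_i-\frac{\delta_i}{r_i^2}=-\frac{\delta_i^3}{r_i^2(\delta_i^2+r_i^2)} .
\]
It is smooth and vanishes on $\partial\Omega$. Moreover $W=U_i+tg_i$ in $B_i$, and $\|W-\sum_i U_i\|_4=O(t)$.

Two smooth functions of $(\dd,\bx)$ will appear in the energy:
\begin{align}
\cV(\dd,\bx)&=\int_{\Omega'}\cG^4+\sum_i\bigg[\int_{B_i}\Big(\frac{6d_i^2(g_i+m_i)^2}{r_i^4}+\frac{4d_ig_i^3}{r_i^2}+g_i^4\Big)-\frac{\omega d_i^4}{4R^4}\bigg],\label{calV}\\
q(\dd,\bx)&=-\frac1{2\omega}\lim_{\rho\to0}\Big(\int_{\Omega\setminus\bigcup_i B(\xi_i,\rho)}\cG^2+\omega\log\rho\Big)+\frac14+\frac12\sum_id_i^2\log d_i.\label{q}
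\end{align}
We write $\cV(\bx)$ and $q(\bx)$ for their values at $\dd=\ee(\bx)$. If $\Lambda_1(\bx)=0$ and $\dd=\ee(\bx)$, then all $m_i$ vanish, so $g_i$ has mean zero on spheres about $\xi_i$. Expanding $\cG^4$ then shows that the limit \eqref{V} exists and equals $\cV(\bx)$.

\subsection{An equivalent system}
We seek $v=W+\phi$, where $\phi\in H_0^1(\Omega)$ and $c=(c_{il})\in\R^{5k}$ solve
\begin{equation}\label{aux}
J'(W+\phi)=\sum_{i,l}c_{il}Y_{il},\qquad \int_\Omega Y_{il}\phi=0\quad\text{for all }i,l,
\end{equation}
and
\begin{equation}\label{bif}
c=0.
\end{equation}
Let $E=J'(W)$ and
\[
\mathcal L(\phi,c)=\Big(-\Delta\phi-24W^2\phi-\e\phi-\sum c_{il}Y_{il},\ \big(\textstyle\int Y_{il}\phi\big)_{i,l}\Big).
\]
Then \eqref{aux} takes the form
\begin{equation}\label{fix}
\mathcal L(\phi,c)=(-E+24W\phi^2+8\phi^3,\,0).
\end{equation}

\subsection{Solving equation (\ref{aux})}
\begin{proposition}\label{phi}
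The operator $\mathcal L:H^1_0\times\R^{5k}\to H^{-1}\times\R^{5k}$ has a uniformly bounded inverse. There is $r_0>0$ such that \eqref{aux} has exactly one solution with $\|\phi\|\le r_0$. This solution is smooth in $(\e,s,\dd,\bx)$, and $\|\phi\|+|c|\le C(|\e|t+t^2)$.
\end{proposition}
\begin{proof}
Since $\mathcal L$ is Fredholm of index zero, an a priori bound suffices. Suppose that $\e_n\to0$, $s_n\to\infty$, $\|\phi_n\|+|c_n|=1$ and $\mathcal L(\phi_n,c_n)\to0$. Along a subsequence $c_n\to c$, and $\delta_i\phi_n(\xi_i+\delta_i\,\cdot)$ converges weakly in $D^{1,2}(\R^4)$ to some $\phi^i$ with
\[
-\Delta\phi^i-24U^2\phi^i=\sum_lc_{il}Y_l,\qquad\int Y_l\phi^i=0 .
\]
Testing with $Z_l$ gives $c=0$. So $\phi^i$ is a combination of the $Z_l$, and the constraints force $\phi^i=0$. Hence $\int W^2\phi_n^2\to0$. Testing the equation with $\phi_n$ gives $\|\phi_n\|\to0$, a contradiction.

By Lemma \ref{err}, $\|E\|_{H^{-1}}\le C(|\e|t+t^2)$. On the ball $\|\phi\|\le r_0$, the nonlinear term in \eqref{fix} has Lipschitz constant $O(r_0)$. The contraction principle and the implicit function theorem give the remaining claims.
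\end{proof}

\subsection{Solving equation (\ref{bif})}
Define the reduced energy $F_\e(s,\dd,\bx)=J(W+\phi)$.

\begin{proposition}\label{corr}
{\rm(a)} If $(s,\dd,\bx)$ is a critical point of $F_\e$, then $\sqrt8(W+\phi)$ solves \eqref{pb}.

{\rm(b)} Let $u_n$ blow up at $\bx_0\in\Theta$ with rates $\bd_n$, and let $\kappa$ be small enough. For large $n$ we have $u_n=\sqrt8(W+\phi)$ at a critical point $(s_n,\dd_n,\bx_n)$ of $F_{\e_n}$. Moreover $\bx_n\to\bx_0$ and $t_nd_{i,n}/\delta_{i,n}\to1$.
\end{proposition}
\begin{proof}
(a) Differentiating the constraints in \eqref{aux}, we find
\[
\partial_{jm}F_\e=\sum_{i,l}c_{il}\Big(\int Y_{il}\,\partial_{jm}W-\int\phi\,\partial_{jm}Y_{il}\Big).
\]
On the support of $Y_{il}$ we have $\partial_{jm}W=\partial_{jm}U_i+O(t)$, and $\|\partial_{jm}Y_{il}\|_{4/3}\le C$. So the matrix in brackets is close to the diagonal matrix with entries $b_l$. Hence $\nabla F_\e=0$ if and only if $c=0$.

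In that case $v=W+\phi$ solves $-\Delta v=8v^3+\e v$ and is smooth. Its negative part satisfies $\|v^-\|_4\le\|v-\sum U_i\|_4=o(1)$ and $\|v^-\|^2=8\|v^-\|_4^4+\e\|v^-\|_2^2$. Thus $v^-=0$, and $v>0$ by the maximum principle.

(b) Let $v_n=u_n/\sqrt8$, and let $\delta_{i,n},\xi'_{i,n}$ be the rates and centres in Definition \ref{blow}. For $(p_{i0},p_i)$ in the unit ball of $\R\times\R^4$, take $\delta_i=\delta_{i,n}e^{p_{i0}}$ and $\xi_i=\xi'_{i,n}+\delta_{i,n}p_i$. After rescaling, the map
\[
p\mapsto\Big(\int Y_{il}(v_n-W)\Big)_{i,l}
\]
converges in $C^1$ to a map that vanishes at $p=0$ and has there a diagonal differential with entries $-b_l$. It therefore has a zero $p_n\to0$.

With these parameters, $\phi_n=v_n-W$ satisfies the constraints and $\|\phi_n\|_4\to0$. The equation $-\Delta\phi_n=8(v_n^3-W^3)+\e_n\phi_n-E$ then gives $\|\phi_n\|\to0$. So $(\phi_n,0)$ is the solution of Proposition \ref{phi}, and $\nabla F_{\e_n}=0$.
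\end{proof}

The next expansion is proved in Appendix \ref{app}.

\begin{proposition}\label{exp}
We have $F_\e=kc_0+\omega t^2\Psi$, where $c_0=\int_{\R^4}(\frac12|\nabla U|^2-2U^4)$ and
\begin{align*}
\Psi={}&\langle M(\bx)\dd,\dd\rangle-\frac{\e s}2+\e\,q(\dd,\bx)-\frac2\omega\cV(\dd,\bx)\,t^2\\
&+\sum_im_i\,\Os(\e^2+st^2)+\Os(\e^2+s^2t^4).
\end{align*}
\end{proposition}

\section{The reduced problem}\label{sec:prob}

\subsection{Two key lemmas}
We first eliminate $\dd$. Put $\gamma=|\e|+st^2$. Then $\Psi+\e s/2=\langle M\dd,\dd\rangle+\Os(\gamma)$. The only critical point of $\langle M\dd,\dd\rangle$ on $\overline{S_\kappa}$ is $\ee(\bx)$, since the other eigenvectors are orthogonal to it. It is nondegenerate because $\Lambda_1$ is simple. So $\Psi$ has exactly one critical point in the variable $\dd$, and implicit differentiation shows that it is
\begin{equation}\label{d}
\dd(\e,s,\bx)=\ee(\bx)+\Os(\gamma).
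\end{equation}
Let $\psi(\e,s,\bx)$ be the value of $\Psi$ at this point. Since $\nabla_\dd\Psi=\Os(\gamma)$ at $\ee(\bx)$, the value $\psi$ differs from the value at $\ee(\bx)$ by $\Os(\gamma^2)$. At $\ee(\bx)$ we have $m_i=\Lambda_1e_i$. Therefore
\[
\psi=\Lambda_1-\frac{\e s}2+\e q-\frac2\omega\cV t^2+\Lambda_1\Os(\e^2+st^2)+\Os(\e^2+s^2t^4),
\]
where $\Lambda_1,q,\cV$ are evaluated at $\bx$.

Set $h=\psi-\frac12\partial_s\psi$, so that $\partial_s(t^2\psi)=-2t^2h$. The critical points of $F_\e$ correspond one to one to the solutions $(s,\bx)$ of
\begin{equation}\label{sys}
\nabla_{\bx}\psi=0,\qquad h=0.
\end{equation}
Here
\begin{align}
\nabla_{\bx}\psi&=\nabla\Lambda_1+\e\nabla q+\Os(\e^2+st^2),\label{grad}\\
h&=\Lambda_1-\frac{\e s}2+\e\Big(q+\frac14\Big)-\frac4\omega\cV t^2+\Lambda_1\Os(\e^2+st^2)+\Os(\e^2+s^2t^4).\label{h}
\end{align}

\begin{lemma}\label{loj}
Consider a sequence of solutions of $\nabla_{\bx}\psi=0$ with $\e\to0$, $s\to\infty$ and $\bx\to\bx_0$. Then $\nabla\Lambda_1(\bx_0)=0$ and $h=\Lambda_1(\bx_0)-\e s/2+o(1)$. If $\Lambda_1(\bx_0)=0$, then
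\[
h=-\frac{\e s}2\,(1+o(1))-\frac4\omega\big(V(\bx_0)+o(1)\big)t^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{grad}, $\nabla\Lambda_1(\bx)=O(\gamma)$. This and \eqref{h} give the first two claims. Since $\Lambda_1$ is analytic, the {\L}ojasiewicz inequality \cite{L} provides $p>1$ such that $|\Lambda_1(\bx)-\Lambda_1(\bx_0)|\le C|\nabla\Lambda_1(\bx)|^p$ near $\bx_0$. If $\Lambda_1(\bx_0)=0$, it follows that $\Lambda_1(\bx)=O(\gamma^p)=o(|\e|+t^2)$. Inserting this in \eqref{h} gives the last claim.
\end{proof}

\begin{lemma}\label{mono}
Let $\sigma\in\{1,-1\}$ and $a>0$, and assume that $\max\{\sigma\Lambda_1,-\sigma\cV\}\ge a$ in $\Theta$. There is $a'>0$ such that, if $\sigma\e>0$ is small and $s$ is large, then
\[
h=0\quad\Longrightarrow\quad\sigma\,\partial_sh\le-a'(|\e|+t^2).
\]
\end{lemma}
\begin{proof}
At a zero of $h$, \eqref{h} gives $\Lambda_1=\e s/2+O(\gamma)$. Hence $|\Lambda_1|st^2=o(|\e|+t^2)$. Differentiating \eqref{h}, we get
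\[
\sigma\,\partial_sh=-\frac{|\e|}2+\frac8\omega\,\sigma\cV t^2+o(|\e|+t^2).
\]
If $\sigma\cV\le-a$ we are done. Otherwise $\sigma\Lambda_1\ge a$, so $|\e|s\ge a$. Then $t^2=o(|\e|)$ and the claim follows again.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
(i) By Proposition \ref{corr}(b), the sequence gives solutions of \eqref{sys} with $s_n\to\infty$ and $\bx_n\to\bx_0$. All the claims follow from \eqref{d} and Lemma \ref{loj}, since $8/\omega=4/\pi^2$.

\smallskip
(ii) Let $\sigma$ be the common sign on $\cK$, and let $\sigma\e>0$. By compactness, the hypothesis of Lemma \ref{mono} holds in a neighbourhood $\Theta$ of $\cK$. Put $s_\e=\frac14\log|\e|^{-1}$ and
\[
f_\e(\bx)=\min_{s\ge s_\e}\ \sigma t^2\psi(\e,s,\bx),\qquad\bx\in\Theta .
\]
By \eqref{h}, $\sigma h\to-\infty$ as $s\to\infty$, uniformly in $\bx$. By Lemma \ref{mono}, $\sigma h$ has at most one zero in $[s_\e,\infty)$. So the minimum is attained at exactly one point $s(\bx)$. This point is the zero of $h$ if $\sigma h>0$ at $s_\e$, and it is $s_\e$ otherwise.

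Being unique and bounded, $s(\bx)$ is continuous. Hence $f_\e\in C^1(\Theta)$, with $\nabla f_\e=\sigma t^2\nabla_{\bx}\psi$ evaluated at $s=s(\bx)$. Since $s(\bx)\ge s_\e\to\infty$, formula \eqref{grad} shows that
\[
e^{2s(\bx)}\nabla(\sigma f_\e)\to\nabla\Lambda_1\quad\text{uniformly in }\Theta .
\]
We apply Definition \ref{stable} in smaller and smaller neighbourhoods of $\cK$. This gives critical points $\bx_\e$ of $f_\e$ with $\operatorname{dist}(\bx_\e,\cK)\to0$. Thus $\nabla_{\bx}\psi=0$ at $(s(\bx_\e),\bx_\e)$.

It remains to show that $s(\bx_\e)>s_\e$ for small $\e$. If not, there is a sequence along which $s(\bx_\e)=s_\e$, $\sigma h\le0$ and $\bx_\e\to\bx_0\in\cK$. Along it $t^2=|\e|^{1/2}$, so $\e s=o(t^2)$. If $\Lambda_1(\bx_0)\ne0$, Lemma \ref{loj} gives $\sigma h\to|\Lambda_1(\bx_0)|>0$. If $\Lambda_1(\bx_0)=0$, it gives $\sigma h/t^2\to\frac4\omega|V(\bx_0)|>0$. Both are contradictions.

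So $(s(\bx_\e),\bx_\e)$ solves \eqref{sys}, and Proposition \ref{corr}(a) provides $u_\e$. These solutions blow up as stated, because $\|W+\phi-\sum U_i\|_4\to0$.

\smallskip
(iii) Let $\sigma=\sigma(\bx_0)$ and let $\Theta$ be a small ball about $\bx_0$. Choose $\kappa$ so that Proposition \ref{corr}(b) applies to both sequences. By (i), $\sigma\e_n>0$ for large $n$. It suffices to show that \eqref{sys} has at most one solution when $\sigma\e>0$ is small and $s$ is large.

By \eqref{grad} and nondegeneracy, the equation $\nabla_{\bx}\psi=0$ has a unique solution $\bx(s)\in\Theta$, and $\bx'(s)=O(\gamma)$. At this point $\nabla\Lambda_1=O(\gamma)$, so $\nabla_{\bx}h=O(\gamma)$. Consequently
\[
\frac{d}{ds}h(\e,s,\bx(s))=\partial_sh+O(\gamma^2)=\partial_sh+o(|\e|+t^2).
\]
By Lemma \ref{mono}, the function $s\mapsto\sigma h(\e,s,\bx(s))$ has negative derivative at each of its zeros. It therefore has at most one zero.\qed

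\subsection{Proof of Theorem \ref{count}}
\emph{Step 1: $\mathfrak n$ is finite.} Each critical point $\bx$ with $\sigma=1$ is nondegenerate, hence weakly stable. By Theorem \ref{main} it carries a family $u_\e^{\bx}$ of solutions. As $\e\to0^+$, the measure $(u_\e^{\bx})^4dx$ converges to a fixed multiple $\nu_{\bx}$ of the sum of the Dirac masses at the points $\xi_i$.

Suppose that there are infinitely many distinct unordered configurations $\bx^n$ of this kind. Choose $\e_n<1/n$ so small that $u_n=u_{\e_n}^{\bx^n}$ satisfies $\|u_n\|_\infty>n$, and that $u_n^4dx$ is within $1/n$ of $\nu_{\bx^n}$ in the bounded Lipschitz metric. By (KL), a subsequence blows up at some $\bx^\infty$, so $\nu_{\bx^n}\to\nu_{\bx^\infty}$. Hence $\bx^n$ eventually has as many points as $\bx^\infty$ and converges to it, up to permutations. Then $\bx^\infty$ is a nonisolated critical point with $\Lambda_1\ge0$, contrary to (H1).

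\emph{Step 2: the count.} There is $C$ such that, for small $\e>0$, every solution with $\|u\|_\infty>C$ is one of the $\mathfrak n$ functions $u_\e^{\bx}$. Otherwise (KL) gives a sequence of other solutions which blows up. By Theorem \ref{main}(i) and (H1), it does so at a nondegenerate critical point with $\sigma=1$. This contradicts Theorem \ref{main}(iii). For small $\e$ the functions $u_\e^{\bx}$ are distinct, and their suprema tend to infinity.

By (H2), the implicit function theorem and Hopf's lemma, each solution $u_0$ for $\e=0$ continues to a locally unique branch of solutions. The previous paragraph then forces $\|u_0\|_\infty\le C$. All solutions satisfy $\|u\|_\infty^2\ge\lambda_1(\Omega)-\e$, where $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue. So the solutions for $\e=0$ form a compact discrete set, and $\mathfrak n_0<\infty$. Likewise, a sequence of solutions bounded by $C$ with $\e_n\to0^+$ has a subsequence converging in $C^2$ to one of them. This subsequence eventually lies on the corresponding branch. The total number is therefore $\mathfrak n_0+\mathfrak n$.

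\emph{Step 3: genericity.} We use the transversality method of \cite{ST,BMP}. The smooth embeddings form a Baire space. Fix $k$, a compact set $D\subset\Omega_k^*$ and $m\in\mathbb N$, and consider two properties of $\Phi(\Omega)$:
\begin{itemize}
\item the critical points of $\Lambda_1$ in $\Phi(D)$ are nondegenerate and have $\Lambda_1\neq0$;
\item the solutions for $\e=0$ with $\|u\|_\infty\le m$ are nondegenerate.
\end{itemize}
By compactness, both properties are open in $\Phi$. Countably many choices of $k,D,m$ suffice, so we only have to prove density. After renaming the domain, we may work near $\Phi=\mathrm{id}$. We deform $\Omega$ by vector fields $X$ supported near $\partial\Omega$.

Let $\cG=\sum e_i(\bx)G(\cdot,\xi_i)$. By Hadamard's formula, the variation of $\Lambda_1$ is
\[
\dot\Lambda_1(\bx)=-\frac1{2\omega}\int_{\partial\Omega}(\partial_\nu\cG)^2\,X\cdot\nu .
\]
The map $X\mapsto(\dot\Lambda_1(\bx),\nabla\dot\Lambda_1(\bx))\in\R\times\R^{4k}$ is onto. Indeed, let $(a,\mathbf v)$ be orthogonal to its range, and put $w=a\cG+2\mathbf v\cdot\nabla_{\bx}\cG$. Then $\partial_\nu\cG\,\partial_\nu w=0$ on $\partial\Omega$. By Hopf's lemma, $w$ has zero Cauchy data, so $w\equiv0$. The singularities of $w$ at the $\xi_i$ give first $\mathbf v=0$ and then $a=0$.

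Finitely many fields $X_j$ give surjectivity for all $\bx\in D$. By Sard's theorem, for almost all small $(\theta_j)$ the domain $(\mathrm{id}+\sum\theta_jX_j)(\Omega)$ has the following property near $D$: zero is a regular value of both $\nabla\Lambda_1$ and $(\Lambda_1,\nabla\Lambda_1)$. For dimensional reasons, the second map then has no zero. This proves density of the first property.

For the second, pull the equation back to $\Omega$. At a solution $u$, its derivative in the direction $X$ is $-L(X\cdot\nabla u)$, where $L=-\Delta-3u^2$. The pairing of this function with $\varphi\in\ker L$ equals, up to sign, $\int_{\partial\Omega}\partial_\nu u\,\partial_\nu\varphi\,X\cdot\nu$. By Hopf's lemma and unique continuation, this vanishes for all $X$ only if $\varphi=0$. So finitely many fields make the equation a submersion near the compact set of solutions with $\|u\|_\infty\le m$. Its zero set is then a finite-dimensional manifold. Sard's theorem, applied to the projection onto the parameters $(\theta_j)$, completes the proof.\qed

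\section{Examples}\label{sec:ex}

\subsection{The perforated ball}
We prove Theorem \ref{ex}(a) and (b). We first compute everything for a potential carried by two spheres. Then we replace the potential by small holes, following Cioranescu and Murat \cite{CM}.

\emph{Step 1: the model.} Take $\mathbf a=(a_1,a_2)$ with $|a_1-a_2|=1$, and put $\Gamma_i=|x-a_i|^{-2}$. Define $(z,\vartheta)\in\R\times S^3$ by
\[
e^z\vartheta=\frac{x-a_1}{|x-a_1|^2}-(a_2-a_1).
\]
Then $e^{2z}=\Gamma_1/\Gamma_2$ and $\Gamma_1\Gamma_2\,dx^2=dz^2+d\vartheta^2$. Dividing functions by $(\Gamma_1\Gamma_2)^{1/2}$ turns $-\Delta$ into $-\partial_z^2-\Delta_{S^3}+1$, up to a positive factor.

Fix $L>0$ and put $T=\tanh L$. Let $\Sigma=\{|z|=L\}$, which is a pair of spheres, and let
\[
\mu=(1-T)(\Gamma_1\Gamma_2)^{1/2}\,\mathcal H^3|_\Sigma .
\]
For $\lambda$ near $1$, let $G^\lambda(x,y)=|x-y|^{-2}-H^\lambda(x,y)$ be the decaying Green function of $-\Delta+\lambda\mu$ in $\R^4$. Define $M^\lambda$ and its least eigenvalue as before.

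On the cylinder, the spherical harmonics of degree $j-1$ lead to the equation $f''=j^2f$ with the jump condition $[f']=\lambda(1-T)f$ at $z=\pm L$. For $z>L$, its even and odd solutions are multiples of $e^{jz}+c_j^\pm e^{-jz}$, where
\[
c_j^\pm=e^{2jL}\,\frac{j-\kappa_j^\pm}{j+\kappa_j^\pm},\qquad \kappa_j^+=j\tanh jL+\lambda(1-T),\qquad \kappa_j^-=j\coth jL+\lambda(1-T).
\]
Define $\alpha_j,\beta_j$ by $\alpha_j-\beta_j=-c_j^+$ and $\alpha_j+\beta_j=-c_j^-$.

The Green function on the cylinder is $\sum_{j\ge1}\gamma_j(z,z')C_{j-1}(\vartheta\cdot\vartheta')$. Here $C_0=1$, $C_1(u)=2u,\dots$ are the Gegenbauer polynomials of index one, and
\[
\gamma_j=\begin{cases}e^{-j|z-z'|}-\alpha_je^{-j|z+z'|}&\text{if }z,z'>L\ \text{ or }\ z,z'<-L,\\ \beta_je^{-j(z-z')}&\text{if }z>L,\ z'<-L.\end{cases}
\]
Use the coordinates $\eta_1=e^{-z}\vartheta$ for $\xi_1$ near $a_1$, and $\eta_2=e^z\vartheta$ for $\xi_2$ near $a_2$. With $D=\operatorname{diag}(\Gamma_2(\xi_1),\Gamma_1(\xi_2))$, we obtain
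\[
D^{-1}M^\lambda D^{-1}=\begin{pmatrix}\alpha_1+2\alpha_2|\eta_1|^2&-\beta_1-2\beta_2\,\eta_1\cdot\eta_2\\-\beta_1-2\beta_2\,\eta_1\cdot\eta_2&\alpha_1+2\alpha_2|\eta_2|^2\end{pmatrix}+O(|\eta|^4).
\]
Let $P^\lambda=\det M^\lambda/(\det D)^2$. The larger eigenvalue of $M^\lambda$ is positive, so $P^\lambda$ is a smooth positive multiple of $\Lambda_1$ near $\mathbf a$. The point $\mathbf a$ is critical for $P^\lambda$. The critical value is $c_1^+c_1^-$, which has the sign of $\lambda-1$.

For $\lambda=1$ we have $\alpha_1=\beta_1>0$ and
\[
P^1=-\alpha_1\big(c_2^+|\eta_1+\eta_2|^2+c_2^-|\eta_1-\eta_2|^2\big)+O(|\eta|^4).
\]
Here $c_2^-<0$, while $c_2^+$ has the sign of
\[
1+T-\frac{4T}{1+T^2}=\frac{(1-T)(1-2T-T^2)}{1+T^2}.
\]
So $\mathbf a$ is a nondegenerate saddle for $T=1/5$ and a nondegenerate minimum for $T=3/4$.

Still for $\lambda=1$, we have $\ee(\mathbf a)=(1,1)/\sqrt2$, and $G^1(\cdot,a_1)+G^1(\cdot,a_2)=(\Gamma_1\Gamma_2)^{1/2}f(z)$ with
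\[
f(z)=e^{|z|}\ \text{ for }|z|\ge L,\qquad f(z)=e^L\,\frac{\cosh z}{\cosh L}\ \text{ for }|z|\le L .
\]
The sum equals $\Gamma_1$ on $\{z>L\}$, and $\int_{\{z<L\}}\Gamma_1^4=\omega e^{4L}/4$. The situation at $a_2$ is symmetric. Hence the limit \eqref{V}, taken in $\R^4$, is
\[
V^1=\frac\omega2\,e^{4L}\bigg(\int_0^L\frac{\cosh^4z}{\cosh^4L}\,dz-\frac14\bigg).
\]
For $T=1/5$, the integral is less than $L=\frac12\log\frac32<\frac14$, so $V^1<0$. For $T=3/4$, we use $\cosh z\ge T^{-1}\sinh z$ on $[0,L]$. The integral is then at least $T(2-T^2)/4=69/256>1/4$, so $V^1>0$.

\emph{Step 2: the holes.} Take a maximal $1/n$-separated set of points $p\in\Sigma$, and let $\Sigma_p\subset\Sigma$ be their Voronoi cells. Then $\mu(\Sigma_p)$ is comparable to $n^{-3}$. Put $b=1/(3n)$, define $\rho_p<b$ by
\[
\rho_p^{-2}-b^{-2}=\frac{2\omega}{\lambda\mu(\Sigma_p)},
\]
and let
\[
\Omega_{n,\lambda}=B(0,n)\setminus\bigcup_p\overline{B(p,\rho_p)} .
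\]
We claim that, if $\lambda_n\to\lambda$ and $y_n\to y\notin\Sigma$, then the Green functions $G_n(\cdot,y_n)$ of $\Omega_{n,\lambda_n}$, extended by zero, converge to $G^\lambda(\cdot,y)$ locally uniformly off $\Sigma\cup\{y\}$.

Let $w_n$ be $0$ in the holes, $1$ outside the balls $B(p,b)$, and harmonic in between. If $\varphi\in H^1_{\rm loc}$ vanishes in the holes, then
\begin{equation}\label{cap}
\int\nabla w_n\cdot\nabla\varphi=\lambda_n\sum_p\mu(\Sigma_p)\fint_{\partial B(p,b)}\varphi=\lambda_n\int\varphi\,d\mu+O(n^{-1/2})\|\nabla\varphi\|_2 .
\end{equation}
Indeed, by the trace and Poincar\'e inequalities, the means of $\varphi$ over $\partial B(p,b)$ and over $(\Sigma_p,\mu)$ differ by at most $Cn\|\nabla\varphi\|_{L^2(B(p,2/n))}$. There are $O(n^3)$ such balls, and they have bounded overlap. The first equality with $\varphi=w_n$ shows that $\|\nabla w_n\|_2$ is bounded. Hence $w_n\rightharpoonup1$ in $H^1_{\rm loc}$.

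The function $G_n=G_n(\cdot,y_n)$ is subharmonic away from $y_n$, and $0\le G_n\le|x-y_n|^{-2}$. So it is bounded in $H^1_{\rm loc}(\R^4\setminus\{y\})$. Let $G^*$ be a weak limit. For $\varphi\in C_c^\infty(\R^4\setminus\{y\})$ and large $n$,
\[
0=\int\nabla G_n\cdot\nabla(\varphi w_n)=\int w_n\nabla G_n\cdot\nabla\varphi+\int\nabla(\varphi G_n)\cdot\nabla w_n-\int G_n\nabla\varphi\cdot\nabla w_n .
\]
By \eqref{cap} and compactness of the trace, this tends to $\int\nabla G^*\cdot\nabla\varphi+\lambda\int\varphi G^*d\mu$. The regular parts $H_n$ are harmonic in both variables and locally uniformly bounded off $\Sigma$. So $G^*$ has the correct pole, and it decays at infinity. Thus $G^*=G^\lambda(\cdot,y)$, which proves the claim. It also follows that $H_n\to H^\lambda$ in $C^\infty_{\rm loc}((\R^4\setminus\Sigma)^2)$, uniformly for $\lambda$ near $1$.

\emph{Step 3: conclusion.} Let $T=1/5$ or $T=3/4$. The function $\det M/(\det D)^2$ of the domain $\Omega_{n,\lambda}$ converges to $P^\lambda$ in $C^2$ near $\mathbf a$. For large $n$ it has a unique critical point near $\mathbf a$, which is nondegenerate and continuous in $\lambda$. The critical value converges uniformly to $c_1^+c_1^-$, so it vanishes for some $\lambda_n\to1$.

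This gives a nondegenerate critical point $\bx_n\to\mathbf a$ of $\Lambda_1$ for $\Omega_{n,\lambda_n}$. It lies at level zero and has the same index as in the model. By \eqref{calV} and dominated convergence, $V(\bx_n)\to V^1$. So for large $n$ we get (a) from $T=1/5$ and (b) from $T=3/4$. The statements about solutions follow from Theorem \ref{main}.\qed

\subsection{The ball with two holes}
We prove Theorem \ref{ex}(c). Let $G_0$, $\tau_0=(1-|\xi|^2)^{-2}$ and $q_0$ refer to the unit ball $B$, with $k=1$. The standard bound
\[
G_0(x,\xi)\le\min\{|x-\xi|^{-2},\ C(1-|\xi|)|x-\xi|^{-3}\}
\]
and \eqref{q} show that the radial function $q_0$ tends to $+\infty$ at $\partial B$. Let $\mathtt i_1,\dots,\mathtt i_4$ be the coordinate vectors. We can then choose $p=p_1\mathtt i_1$, with $0<p_1<1$, such that $\partial_1q_0(p)>0$. Note that $\partial_1\tau_0(p)>0$ as well.

Let $\Omega$ be $B$ minus the two closed balls with centres $p_\pm=p\pm\ell\,\mathtt i_2$ and radius $\rho=\sqrt w\,\ell^{5/2}$. Here $\ell\to0$, and $w$ stays in a compact subset of $(0,\infty)$. Extend $G$ by zero and put $K=G_0-G$. Comparing boundary values, the maximum principle gives
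\begin{equation}\label{K}
K(x,\xi)=(1+o(1))\,\rho^2\sum_\pm G_0(x,p_\pm)G_0(p_\pm,\xi),
\end{equation}
uniformly for $x\in\Omega$ and $|\xi-p|\le3\ell/4$. Since $K$ is harmonic in each variable, it follows that
\[
\frac{\tau(p+\ell y)-\tau_0(p)}\ell\to\partial_1\tau_0(p)\,y_1+wQ(y),\qquad Q(y)=\sum_\pm|y\pm\mathtt i_2|^{-4},
\]
in $C^2(\{|y|\le2/3\})$.

Let $N(x)=\sum_\pm|x-p_\pm|^{-2}$ and $|\xi-p|\le2\ell/3$. By \eqref{K} and interior estimates, $K\le C\ell^3N$ and $|\nabla_\xi K|\le C\ell^2N$. These bounds also hold for $x$ in the holes, where $K=G_0$. Since $2\omega(q-q_0)=\int_BK(2G_0-K)\,dx$, we get
\[
|\nabla(q-q_0)(\xi)|\le C\int_B\Big(\frac{\ell^2N}{|x-\xi|^2}+\frac{\ell^3N}{|x-\xi|^3}\Big)dx\le C\ell^2|\log\ell| .
\]
So $\partial_1q>0$ in this region when $\ell$ is small.

On the axis $y=z\,\mathtt i_1$ we have $\partial_1Q=-8z(1+z^2)^{-3}$, which has a strict minimum at $z_0=1/\sqrt5$. At that point the Hessian of $Q$ in $(y_2,y_3,y_4)$ is a positive multiple of $\operatorname{diag}(4,-1,-1)$, hence invertible. Let $I$ be a small closed interval centred at $z_0$. The quantity $\min_{z\in I}\partial_1\tau(p+\ell z\,\mathtt i_1)$ is continuous in $w$. It converges to $\partial_1\tau_0(p)+w\,\partial_1Q(z_0\mathtt i_1)$, which changes sign as $w$ varies. So for small $\ell$ we can choose $w$ such that the minimum is zero. It is attained at some $z_\ell\to z_0$, and not at the endpoints of $I$.

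Fix such a domain and put $\xi_0=p+\ell z_\ell\mathtt i_1$. The function $\tau$ is even in each of the last three coordinates, so $\xi_0$ is a critical point. The transversal Hessian is invertible, so all nearby critical points lie on the axis. There $\partial_1\tau$ is analytic, nonnegative and not identically zero. Hence $\xi_0$ is isolated.

Suppose that some solutions blow up at $\xi_0$. They give solutions of \eqref{sys} with $\e s\to2\tau(\xi_0)>0$. Thus $\e>0$ and $st^2=o(\e)$. The reduction commutes with the reflections of $\Omega$, so $\psi$ is also even in each of the last three coordinates. By \eqref{grad}, its transversal Hessian is close to that of $\tau$. The equation $\nabla_\xi\psi=0$ therefore forces $\xi$ to lie on the axis. But there \eqref{grad} gives
\[
\partial_1\psi=\partial_1\tau+\e\big(\partial_1q(\xi_0)+o(1)\big)>0,
\]
a contradiction.\qed

\appendix
\section{Some estimates}\label{app}

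\subsection{The estimate of the error}
We differentiate in $\bx$ in a frame that moves with the bubbles. Fix $\mathbf a\in\overline\Theta$ and, for $\bx$ near $\mathbf a$, put
\[
\mathcal T_{\bx}(x)=x+\sum_i\chi\Big(\frac{|x-a_i|}{2R}\Big)(\xi_i-a_i).
\]
This is a diffeomorphism of $\Omega$ and a translation on each $B(a_i,2R)$. Throughout the appendix, functions of $x$ are composed with $\mathcal T_{\bx}$ before they are differentiated in the parameters.

In this frame $r_i$, $U_i$ and $\zeta_i$ do not depend on $\bx$ in $B(a_i,2R)$, and neither does $Y_{il}$. The functional $J$ acquires coefficients that are smooth in $\bx$. Derivatives in $(s,\dd)$ are smooth combinations of the operators $\delta_i\partial_{\delta_i}$.

Put $r=r_i$ and $\hat g_i=g_i+m_i$. In $B_i$ we have the pointwise bounds
\begin{equation}\label{pt}
U_i=\Os\Big(\frac t{t^2+r^2}\Big),\quad\zeta_i=\Os\Big(\frac{t^3}{r^2(t^2+r^2)}\Big),\quad g_i=\Os(1),\quad\hat g_i=\Os(r).
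\end{equation}
In $\Omega'$ we have $\cG=\Os(1)$ and $W-t\cG=\Os(t^3)$, also after differentiation in $x$. In particular, $W=\Os(1)$ in $H^1_0$ and $Y_{il}=\Os(1)$ in $L^{4/3}$.

\begin{lemma}\label{err}
In $L^{4/3}(\Omega)$ we have $E=\sum_im_i\,\Os(t^2)+\Os(|\e|t+st^3)$.
\end{lemma}
\begin{proof}
We have $E=-\Delta W-8W^3-\e W$, and $W=\Os(t)$ in $L^{4/3}$. In $\Omega'$, the function $\cG$ is harmonic, so $-\Delta W-8W^3=\Os(t^3)$. In $B_i$,
\[
-\Delta W-8W^3=24m_i\,tU_i^2-24tU_i^2\hat g_i-24t^2U_ig_i^2-8t^3g_i^3 .
\]
By \eqref{pt}, in $L^{4/3}(B_i)$ we have $tU_i^2=\Os(t^2)$ and $tU_i^2\hat g_i=\Os(s^{3/4}t^3)$. The last two terms are $\Os(t^3)$.
\end{proof}

\subsection{Proof of Proposition \ref{exp}}
We repeatedly use the mean value property of $g_i$ and the bound $\int_{B_i}r^{-2}(t^2+r^2)^{-1}=O(s)$.

\emph{The Dirichlet integral.} Integration by parts gives
\begin{align*}
t^2\int_{\Omega'}|\nabla\cG|^2&=\sum_i\Big(\frac{2\omega\delta_i^2}{R^2}-2\omega t^2d_im_i-t^2\int_{B_i}|\nabla g_i|^2\Big),\\
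2t\int_{\Omega'}\nabla\cG\cdot\nabla\big(\chi(r_i/R)\zeta_i\big)&=4\omega\delta_i\,\zeta_i\big|_{r=R}=-\frac{4\omega\delta_i^4}{R^4}+\Os(t^6).
\end{align*}
Since $U_i$ is radial and $g_i$ is harmonic, $\int_{B_i}\nabla U_i\cdot\nabla g_i=0$. Hence
\[
\int_{B_i}|\nabla W|^2=\int_{\R^4}|\nabla U|^2-\frac{2\omega\delta_i^2}{R^2}+\frac{4\omega\delta_i^4}{R^4}+t^2\int_{B_i}|\nabla g_i|^2+\Os(t^6).
\]
Adding these identities, we find
\begin{equation}\label{I1}
\int_\Omega|\nabla W|^2=k\int_{\R^4}|\nabla U|^2-2\omega t^2\langle M\dd,\dd\rangle+\Os(t^6).
\end{equation}

\emph{The quartic term.} We have $\int_{\Omega'}W^4=t^4\int_{\Omega'}\cG^4+\Os(t^6)$. In $B_i$ we expand $(U_i+tg_i)^4$. We use \eqref{pt} and the identities
\[
8\int_{B_i}U_i^3=2\omega\delta_i+\Os(t^3),\qquad \int_{B_i}U_i^2\hat g_i=0,\qquad U_i^2-\frac{\delta_i^2}{r^4}=\zeta_i\Big(U_i+\frac{\delta_i}{r^2}\Big).
\]
They give
\begin{align*}
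\int_{B_i}U_i^4&=\int_{\R^4}U^4-\frac{\omega\delta_i^4}{4R^4}+\Os(t^6),\\
4t\int_{B_i}U_i^3g_i&=-\omega t^2d_im_i+m_i\Os(t^4),\\
6t^2\int_{B_i}U_i^2g_i^2&=6t^4\int_{B_i}\frac{d_i^2\hat g_i^2}{r^4}+m_i\Os(st^4)+\Os(st^6),\\
4t^3\int_{B_i}U_ig_i^3&=4t^4\int_{B_i}\frac{d_ig_i^3}{r^2}+\Os(st^6).
\end{align*}
By \eqref{calV}, therefore,
\begin{equation}\label{I2}
\int_\Omega W^4=k\int_{\R^4}U^4-\omega t^2\langle M\dd,\dd\rangle+t^4\cV(\dd,\bx)+\sum_im_i\Os(st^4)+\Os(st^6).
\end{equation}

\emph{The quadratic term.} We have
\[
\int_{B_i}U_i^2=\omega\delta_i^2\Big(\log\frac R{\delta_i}-\frac12\Big)+\Os(t^4),\qquad t\int_{B_i}U_ig_i=t^2\int_{B_i}\frac{d_ig_i}{r^2}+\Os(st^4).
\]
Since $|\dd|=1$, the definition \eqref{q} gives
\begin{equation}\label{I3}
\int_\Omega W^2=\omega st^2-2\omega t^2q(\dd,\bx)+\Os(st^4).
\end{equation}
Note that $|\e|st^2\le\e^2+s^2t^4$. So \eqref{I1}--\eqref{I3} prove the asserted expansion with $J(W)$ in place of $F_\e$.

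\emph{The contribution of $\phi$.} In the moving frame, $\mathcal L=\Os(1)$ in operator norm. Its inverse is bounded by Proposition \ref{phi}, so $\mathcal L^{-1}=\Os(1)$. Now differentiate \eqref{fix} repeatedly. In the nonlinear term, the highest derivative of $\phi$ has a coefficient of size $O(\|\phi\|)$ and can be absorbed. By induction and Lemma \ref{err}, $\phi=\Os(|\e|t+t^2)$ in $H^1_0$.

Let $\mathcal L_\phi$ be obtained from $\mathcal L$ by replacing the potential $24W^2$ with $24W^2+24W\phi+8\phi^2$. It is a small perturbation of $\mathcal L$, and $\mathcal L_\phi^{-1}=\Os(1)$. Equation \eqref{fix} reads $(\phi,c)=-\mathcal L_\phi^{-1}(E,0)$. Hence $\phi$ has the same structure as $E$:
\[
\phi=\sum_im_i\Os(t^2)+\Os(|\e|t+st^3)\quad\text{in }H^1_0(\Omega).
\]
Finally,
\[
F_\e-J(W)=\langle E,\phi\rangle+\frac12J''(W)[\phi,\phi]-\int_\Omega(8W\phi+2\phi^2)\,\phi^2 .
\]
Each term is a bilinear form of size $\Os(1)$, evaluated on two elements with this structure. Thus
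\[
F_\e-J(W)=\sum_im_i\,\Os(t^4+|\e|t^3)+\Os(\e^2t^2+s^2t^6).
\]
After division by $\omega t^2$, these terms are contained in the remainders of Proposition \ref{exp}, because $|\e|t\le\e^2+t^2$.\qed

\begin{thebibliography}{99}
\bibitem{BLR} A. Bahri, Y.Y. Li, O. Rey, \emph{On a variational problem with lack of compactness: the topological effect of the critical points at infinity}, Calc. Var. Partial Differential Equations 3 (1995), 67--93.
\bibitem{BMP} T. Bartsch, A.M. Micheletti, A. Pistoia, \emph{The Morse property for functions of Kirchhoff--Routh path type}, arXiv:1708.09315.
\bibitem{BE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.
\bibitem{BH} O. Biquard, H.-J. Hein, \emph{The renormalized volume of a 4-dimensional Ricci-flat ALE space}, J. Differential Geom. 123 (2023).
\bibitem{BN} H. Brezis, L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.
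\bibitem{CLP} D. Cao, P. Luo, S. Peng, \emph{The number of positive solutions to the Brezis--Nirenberg problem}, Trans. Amer. Math. Soc. 374 (2021), 1947--1985.
\bibitem{CYZ} S. Cingolani, M. Yang, S. Zhao, \emph{Fine spectral analysis of concentrating solutions to Brezis--Nirenberg problem in dimension 4}, arXiv:2611.22775.
\bibitem{CM} D. Cioranescu, F. Murat, \emph{A strange term coming from nowhere}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.
\bibitem{C} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conf. Ser. in Math. 38, Amer. Math. Soc., 1978.
\bibitem{H} Z.-C. Han, \emph{Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 8 (1991), 159--174.
\bibitem{KL} T. K\"onig, P. Laurain, \emph{Fine multibubble analysis in the higher-dimensional Brezis--Nirenberg problem}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 41 (2024); arXiv:2211.00595.
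\bibitem{L} S. {\L}ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES lecture notes, 1965.
\bibitem{MRV} G. Mancini, G.M. Rago, G. Vaira, \emph{Existence of positive solutions for a class of almost critical problems on an annulus}, arXiv:2512.19209.
\bibitem{MP} M. Musso, A. Pistoia, \emph{Multispike solutions for a nonlinear elliptic problem involving the critical Sobolev exponent}, Indiana Univ. Math. J. 51 (2002), 541--579.
\bibitem{MS} M. Musso, D. Salazar, \emph{Multispike solutions for the Brezis--Nirenberg problem in dimension three}, J. Differential Equations 264 (2018), 6663--6709.
\bibitem{PRV} A. Pistoia, G.M. Rago, G. Vaira, \emph{Multi-bubble solutions for the Brezis--Nirenberg problem in four dimensions}, Calc. Var. Partial Differential Equations 65 (2026), Paper No. 37; arXiv:2505.24387.
\bibitem{PRV2} A. Pistoia, G.M. Rago, G. Vaira, \emph{Sign-changing multi-bubble solutions for the Brezis--Nirenberg problem in four dimensions}, arXiv:2608.21239.
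\bibitem{PR} A. Pistoia, S. Rocci, \emph{The Brezis--Nirenberg problem in 4D}, Discrete Contin. Dyn. Syst. Ser. S 17 (2024), 1562--1572.
\bibitem{R} O. Rey, \emph{The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. 89 (1990), 1--52.
\bibitem{ST} J.-C. Saut, R. Temam, \emph{Generic properties of nonlinear boundary value problems}, Comm. Partial Differential Equations 4 (1979), 293--319.
\end{thebibliography}

\end{document}
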